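# Frozen Band-Edge Charges Obstruct Thermalization of a Localized Chain Interacting with an Ergodic Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of the Anderson Quantum Sun model has suggested a phase with ergodic eigenstates and level statistics between Poisson and random matrix theory. We prove that no such phase survives the thermodynamic limit if the bath coupling decays faster than $2^{-j/2}$ and the band-edge localization length is below $2/\ln2$. The second condition covers all hoppings studied numerically. Extensively many charges stay frozen whether or not the bath triggers an avalanche. The entanglement entropy per site then remains below the Page value, and the fractal dimension remains below one. The number variance is at least Poissonian, and the statistics is exactly Poisson unless levels bunch. The proof makes no assumption about many-body level spacings.

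***Introduction.*** Whether a small ergodic inclusion can thermalize a localized chain is a central question in many-body localization (MBL) [1]. Avalanche theory [2,3] predicts that it can if its coupling $\alpha^j$ to the $j$th spin has $\alpha>1/\sqrt2$. The quantum sun (QS) model shows a transition near this value [4].

Pawlik, Laflorencie and Zakrzewski [5] added a hopping $J$ between the spins, which gives the Anderson Quantum Sun (AQS). Extrapolating from at most 20 spins, they found two Poisson regimes [A] and [B], an ergodic regime [D], and an unconventional regime [C]. In [C] the eigenstates have Page entanglement and fractal dimension $D_1=1$, while the spectrum is intermediate between Poisson and the Gaussian orthogonal ensemble (GOE).

The rigorous results we know of concern fully localized systems. De Roeck and Hannani [6] proved localization of the QS model for $\alpha<1/8$, and Poisson statistics for sufficiently small $\alpha$. The proofs of MBL in Refs. [7,8] require strong disorder together with limited level attraction, or heavy-tailed weak bonds.

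Closest to our work is the heuristic theory of Crowley and Chandran [9]. They argued that an avalanche in an Anderson chain can spare the most localized orbitals, leaving a nonergodic phase without level repulsion. We prove this nonergodicity up to their predicted boundary of complete thermalization.

***Main results.*** Let $\gamma_+$ be the Lyapunov exponent (inverse localization length) of the isolated chain at its band edge. We assume only

$$\alpha<1/\sqrt2,\qquad \gamma_+>\tfrac12\ln2. \tag{1}$$

The second inequality holds whenever $0<J\le4W$, where $W$ is the disorder strength. Our findings are as follows.

(i) Almost all eigenstates carry extensively many frozen charges. They violate the eigenstate thermalization hypothesis (ETH), have a sub-Page entanglement density, and have $D_1<1$.

(ii) The spectrum follows neither GOE nor any statistics between GOE and Poisson.

(a) The hole probability and the number variance are asymptotically at least their Poisson values.

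(b) If the number variance is not super-Poissonian, the levels converge to a Poisson process.

***The AQS model.*** The Hamiltonian of Ref. [5] is

$$H=\mathsf R+\sum_{j=1}^L\alpha^{u_j}(S^x_{n_j}S^x_j+S^y_{n_j}S^y_j)+\sum_{j=1}^Lh_jS^z_j+J\sum_{j=1}^{L-1}(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}).$$

Here $\mathsf R$ acts on a fixed number $N$ of sun spins and conserves their magnetization, $n_j$ is a sun spin, and $|u_j-j|\le0.2$. These data may be fixed or random, but are independent of the fields. The fields $h_j$ are independent and uniform in $[1-W,1+W]$. We work in the largest magnetization sector, of dimension $D$.

***Analytical methods.*** Band-edge orbitals at the far end of the chain couple to the sun with an amplitude $\varepsilon$, and (1) gives $\varepsilon^2D\to0$. The golden rule suggests that they are frozen. The obstacle is that a local field shifts these orbitals together with thermalized ones, so averaging over it need not remove many-body resonances.

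We construct a local pattern of fields, a *well*, and a deformation that moves three of its orbitals at speeds $(-5,8,-3)$. All other orbitals together move arbitrarily slowly. Wells occur at positive density, and averaging over their deformations controls the resonances. The supplementary material contains the proofs.

***Eigenstates.*** Let $S$ be the half-system entanglement entropy and $S_P\simeq\frac L2\ln2$ its Page value. Let $P_1\simeq D_1\ln D$ be the participation entropy in the $S^z$ basis.

**Theorem 1.** *Assume (1). For each $\beta>0$ there is $c>0$ such that, for large $L$, the following holds with probability at least $1-\beta$. There are at least $cL$ commuting charges $Q_i$, each built from three Anderson orbitals. In any eigenbasis of $H$, all but a fraction $e^{-cL}$ of the states have weight at least $1-e^{-cL}$ in one joint eigenspace of the $Q_i$, and satisfy*

$$S\le(1-c)S_P,\qquad P_1\le(1-c)\ln D,\qquad \frac1L\sum_j\langle S_j^z\rangle^2\ge c.$$

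Disorder averages of $S/S_P$ and $P_1/\ln D$ therefore stay away from one. This holds in any energy window containing an inverse-polynomial fraction of the states.

***Spectral statistics.*** Take any deterministic energy interval $I$ with $L^{-1}\le|I|\le L$ that contains on average $n_I\ge D/L^2$ levels. The mean spacing is $\Delta=|I|/n_I$. Close $I$ into a circle, and let $N_s$ count the levels in a uniformly placed window of length $s\Delta$. Then $\mathbb EN_s=s$.

**Theorem 2.** *Assume (1).*

*(a) For every $s>0$,*

$$\liminf_{L\to\infty}\mathbb P(N_s=0)\ge e^{-s},\qquad\liminf_{L\to\infty}\operatorname{Var}N_s\ge s.$$

*(b) If $\limsup_L\operatorname{Var}N_s\le s$ for all $s$, the rescaled levels converge to the unit Poisson process, and the mean gap ratio tends to $2\ln2-1$.*

Spacings $x$, measured in units of $\Delta$, obey $\langle(s-x)_+\rangle=s-1+\mathbb P(N_s=0)$. By (a), the fraction of spacings below $s$ is asymptotically at least $s/2-s^2/6$. This rules out level repulsion with any positive exponent.

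***Phase diagram.*** In units of $J/2$, the potential $V_x=2(h_x-1)/J$ is uniform in $[-w,w]$ with $w=2W/J$. The band edge is $E_+=2+w$. At this energy the ratios of successive amplitudes obey $t_x=2+w-V_x-1/t_{x-1}$. Induction gives $t_x\ge1+w-V_x\ge1$, so

$$\gamma_+\ge\frac1{2w}\int_1^{1+2w}\ln y\,dy .$$

The right side increases with $w$ and equals $2\ln2-1>\frac12\ln2$ at $w=1/2$. Hence $J\le4W$ suffices.

Reference [5] takes $W=1/2$ and $J\le1$. Our theorems thus cover its whole phase diagram with $J>0$ and $\alpha<1/\sqrt2$. This includes its scan at $\alpha=0.35$ and its representative point of regime [C], $J=\alpha=0.6$.

| | Regime [C], extrapolated in [5] | Proved under (1) |
|---|---|---|
| $S/S_P$ | $1$ | $\le1-c$ |
| $D_1$ | $1$ | $\le1-c$ |
| Local observables | ETH | ETH violated |
| Spectrum | between Poisson and GOE | Poisson or super-Poisson |

***Discussion.*** In the range (1), the behavior attributed to regimes [C] and [D] can only be a finite-size crossover. This does not contradict the data of Ref. [5], since our wells are rare and $c$ is very small. Avalanche theory [2,9] permits complete thermalization once either inequality in (1) is reversed. We therefore expect (1) to be optimal, but do not prove it.

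Two questions remain. We do not decide between area-law, sub-volume and sub-Page volume-law entanglement. We also do not exclude level bunching, so the value of the gap ratio, unlike Theorems 1 and 2(a), is conditional.

---

# Supplementary material

## S1. Conventions and one-particle input

We use units of $J/2$. A Jordan–Wigner transformation of the chain alone gives

$$H=H_c+\Gamma(\mathsf h)-\tfrac12\operatorname{tr}V+\mathcal V,\qquad\Gamma(X)=\sum_{x,y}X_{xy}c_x^\dagger c_y .$$

Here $\mathsf h=T+V$, with $T$ the adjacency matrix. The term $H_c=\frac2J(\mathsf R+\sum_{j=1}^L S_j^z)$ commutes with every $\Gamma(X)$. The coupling is $\mathcal V=\sum_j\mathcal V_j$, where $\mathcal V_j$ acts on the sun and spin $j$, and $\|\mathcal V_j\|\le C\alpha^j$.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and use $\|\Gamma(X)\|\le\|X\|_1$. Constants $c,C$ are independent of $L$ and of the sun. They may depend on the tolerances $\rho,\beta$ below, except for the constants in $O(\rho)$.

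We need four standard facts about the Anderson matrix on $n$ sites, with Green function $G$ [10,11].

- **(F1)** Suppose $V_x$ is uniform on an interval of length $b$, and the set $B$ does not depend on $V_x$. Then $\mathbb E\langle\delta_x,1_B(\mathsf h)\delta_x\rangle\le\mathbb E|B|/b$. Also $\mathbb P(|G(x,x;E)|>t)\le C/t$ and $\mathbb P(\operatorname{dist}(E,\operatorname{spec}\mathsf h)\le a)\le Cna$.
- **(F2)** The probability that two eigenvalues lie within $a$ of each other is at most $Cn^2a$.
- **(F3)** For fixed $E$, the determinants $p_n(E)=\det(E-\mathsf h)$ satisfy $n^{-1}\ln|p_n(E)|\to\gamma(E)$ almost surely. The function $\gamma$ is continuous, and $\gamma_+=\gamma(E_+)$.
- **(F4)** For fixed $E$, $\mathbb E|G(x,y;E)|^{1/2}\le Ce^{-c|x-y|}$ uniformly in $n$.

Fix $\gamma_0\in(\frac12\ln2,\gamma_+)$, and $\delta_1>0$ such that $\gamma>\gamma_0$ on $[E_+-2\delta_1,E_+]$. Set

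$$x_0=\lfloor(1-\delta)L\rfloor,\qquad\varepsilon=e^{\delta L}\max(\alpha,e^{-\gamma_0})^{x_0},\qquad\kappa=\varepsilon\sqrt D.$$

By (1), we can fix $\delta\in(0,1/4)$ so that $\kappa\le Ce^{-cL}$.

## S2. A deformation that moves three orbitals

Moving selected eigenvalues is a classical idea of inverse spectral theory [12]. Here it must be done on a lattice with fixed hopping. Let $(s_1,s_2,s_3)=(-5,8,-3)$.

**Lemma 1.** *For every $\rho>0$ there exist:*

- *a potential $V^*:\mathbb Z\to(-w,w)$, constant outside a core $\{1,\dots,\ell-1\}$;*
- *a real traceless diagonal matrix $v$ supported on the core;*
- *a finitely supported real antisymmetric matrix $A$,*

*with the following properties. The operator $\mathsf h^*=T+V^*$ has three simple isolated top eigenvalues $E_n^*\in(E_+-\delta_1,E_+)$. Their normalized eigenvectors $\varphi_n^*$ have norm at most $\rho$ outside the core, and*

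$$\Big\|v-[\mathsf h^*,A]-\sum_{n=1}^3s_n|\varphi_n^*\rangle\langle\varphi_n^*|\Big\|_1\le\rho. \tag{S1}$$

*Proof.* Fix $V_1<V_0$ in $(-w,w)$ with $V_0>w-\delta_1/2$. Put $\mu=\ell^{-1/8}$ and $C_p(x)=\cos(\pi px/\ell)$ on the core. Let $V^*=V_0+U$ on the core and $V^*=V_1$ elsewhere, with

$$U=\pi^2\mu\ell^{-2}C_1,\qquad v=15\mu^{-1}(C_3-C_5)+v_e,\qquad v_e=5C_2-8C_4+3C_6 .$$

We have $\operatorname{tr}C_p=-1$ for the even $p$ here and $0$ for the odd ones, so $\operatorname{tr}v=0$. We show that the left side of (S1) vanishes as $\ell\to\infty$. In this proof constants are independent of $\ell$.

*Step 1: the isolated core.* The matrix $\mathsf h_0=T+V_0$ on the core has eigenvectors $\chi_n(x)=\sqrt{2/\ell}\sin\theta_nx$, where $\theta_n=\pi n/\ell$. Its eigenvalues are $e_n=V_0+2\cos\theta_n$. In this basis

$$C_p\chi_n=\tfrac12(\chi_{n+p}+\chi_{n-p}),\qquad\chi_{-n}=\chi_{2\ell-n}=-\chi_n .$$

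Write $\bar n=\min(n,\ell-n)$, so that $|e_n-e_{n'}|\ge c\bar n/\ell^2$ for $n'\neq n$. Define $\mathcal A(X)_{nn'}=X_{nn'}/(e_n-e_{n'})$ off the diagonal and zero on it. Then $[\mathsf h_0,\mathcal A(X)]=X-\operatorname{diag}X$. Set

$$A_0=15\mu^{-1}\mathcal A(C_3-C_5),\qquad Y=-[U,A_0],\qquad A_1=\mathcal A(v_e+Y).$$

Since $C_3-C_5$ has zero diagonal,

$$v-[\mathsf h_0+U,A_0+A_1]=\operatorname{diag}(v_e+Y)-[U,A_1].$$

All these matrices have bounded bandwidth. Away from the corners, the entries of $[C_1,A_0]$ are sums of differences of neighboring entries along a diagonal of $A_0$. Hence $Y_{nn'}=O(\bar n^{-2})$. It follows that $(A_1)_{nn'}=O(\ell^2/\bar n)$ and $\|[U,A_1]\|_1=O(\mu\ln\ell)$.

The diagonal of $Y$ is

$$Y_{nn}=\frac{15\pi^2}{\ell^2}\sum_{n'=n\pm1}\frac{(C_3-C_5)_{nn'}}{e_n-e_{n'}} .$$

The only nonzero numerators are $-\frac12$ for the pair $(1,2)$, $+\frac12$ for the pair $(2,3)$, and the same values for the images under $n\to\ell-n$. Up to $O(\ell^{-2})$, we get $Y_{nn}=s_n/2$ and $Y_{\ell-n,\ell-n}=-s_n/2$ for $n\le3$.

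The diagonal of $v_e$ equals $s_n/2$ at both $n$ and $\ell-n$ for $n\le3$, and vanishes elsewhere. The lower band edge therefore cancels:

$$\operatorname{diag}(v_e+Y)=\sum_{n\le3}s_n|\chi_n\rangle\langle\chi_n|+O(\ell^{-2})$$

in trace norm.

*Step 2: the boundary.* Replacing $\mathsf h_0+U$ by $\mathsf h^*$ adds $-\delta_0a^T-a\delta_0^T$ to the commutator, where $a=(A_0+A_1)\delta_1$. A similar term appears at the right end. For $\bar n>p$,

$$(\mathcal A(C_p)\chi_n)(1)=-\tfrac18\sqrt{2/\ell}\,\big[\cot(\theta_n+\tfrac12\theta_p)+\cot(\theta_n-\tfrac12\theta_p)\big].$$

This equals a $p$-independent term plus $O(\sqrt\ell\,\bar n^{-3})$. The $p$-independent terms cancel in both $C_3-C_5$ and $v_e$, whose coefficients sum to zero. They also cancel at the right end, because each combination uses values of $p$ of one parity.

Moreover $\mathcal A(Y)_{nn'}=O(\ell^2\bar n^{-3})$ and $\chi_n(1)=O(\bar n\ell^{-3/2})$. Thus

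$$|\langle\chi_n,a\rangle|\le C\mu^{-1}\sqrt\ell\,\bar n^{-2}.$$

Split $a=a_++a_-$ according to whether $n\le\ell/2$. Put $z_\pm=V_0\pm2+i\ell^{-3/2}$. We have

$$(\mathsf h^*-z)\chi_n=(e_n-z+U)\chi_n+\chi_n(1)\delta_0+\chi_n(\ell-1)\delta_\ell.$$

Summing over $n$ gives $\|(\mathsf h^*-z_\pm)a_\pm\|\le C\mu^{-1}\ell^{-1}\ln\ell$.

Let $\mathsf h_s$ have potential $V_1$ on $x\le0$ and $V_0$ on $x\ge1$. Let $y=(\mathsf h_s-z_\pm)^{-1}\delta_0$, and define $\zeta_j$ by $\zeta_j+\zeta_j^{-1}=z_\pm-V_j$ with $|\zeta_j|<1$. Then $y(0)=(\zeta_0-\zeta_1^{-1})^{-1}$, which stays bounded because $V_0\ne V_1$. Consequently

$$\|y\|^2=\operatorname{Im}y(0)/\operatorname{Im}z_\pm\le C\ell^{3/2}.$$

For $x\geq0$ we have $y(x)=y(0)\zeta_0^x$, with $|\zeta_0|\le1-c\ell^{-3/4}$. So $y$ is negligible on $x\ge\ell$, and $(\mathsf h^*-z_\pm)y=\delta_0+O(\ell^{-5/4})$ in norm. The identity

$$[\mathsf h^*,ya_\pm^T]=((\mathsf h^*-z_\pm)y)\,a_\pm^T-y\,((\mathsf h^*-z_\pm)a_\pm)^T$$

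now shows that $\delta_0a_\pm^T$ is a commutator with $\mathsf h^*$, up to trace norm $O(\mu^{-1}\ell^{-1/4}\ln\ell)$.

Absorb all boundary terms in this way. Truncate the resulting generator to finite support and take its real antisymmetric part, which defines $A$. The total error is $O(\ell^{-1/8}\ln\ell)$.

*Step 3: the eigenvectors.* The quadratic form of $V_0+2-\mathsf h^*$ is

$$\sum_x(\psi_{x+1}-\psi_x)^2+(V_0-V_1)\sum_{x\notin\text{core}}\psi_x^2-\langle\psi,U\psi\rangle,\qquad\|U\|=o(\ell^{-2}).$$

A unit vector on which this form is $O(\ell^{-2})$ has norm $O(\ell^{-1})$ outside the core. Discard that part and subtract the linear interpolation of $\psi_0$ and $\psi_\ell$. This changes the vector by $O(\ell^{-1/2})$ and does not increase the gradient term.

By min–max, the four lowest eigenvalues are $(\pi^2n^2+o(1))\ell^{-2}$, and $\|\varphi_n^*-\chi_n\|\to0$ for $n\le3$. ∎

## S3. Wells in a random sample

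Fill the sites $x_0<x<L$ with disjoint blocks. Each block is a translate of the core with $P$ extra sites on either side, and $P$ is large enough to contain the support of $A$.

Let $g<\delta_1$ be a lower bound on the distance from each $E^*_n$ to the rest of the spectrum of $\mathsf h^*$. Fix a tolerance $\tau_0>0$, independent of $P$, that is small compared with $\rho g$, $\rho/\|A\|_1$, $V_0-V_1$ and $w-\max|V^*|$.

A block is a *well* if $|V-V^*|\le\tau_0$ on it. A well is *good* if, for $n=1,2,3$, the matrix $\mathsf h$ has an eigenvector within $\rho$ of $\varphi_n^*$ whose eigenvalue $E$ satisfies

$$|G_{[1,x_0]}(x,x_0;z)|\le e^{\delta L-\gamma_0(x_0-x)}\quad\text{for all }x\le x_0,\ |z-E|\le L^{-5}. \tag{S2}$$

**Lemma 2.** *For each $\beta>0$ one can choose $P$ and $c>0$ so that the following holds for large $L$, with probability at least $1-\beta$. There are $K\ge cL$ good wells, and all gaps of $\mathsf h$ exceed $L^{-3}$.*

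*Proof.* The gap bound is (F2). For the rest, condition on a given block being a well.

Consider energies $E$ within $g/3$ of some $E_n^*$. Call $E$ *regular* if (S2) holds together with the following condition. For each half-chain on either side of the core, the Green function column at the site adjacent to the core has norm at most $\tau_0$ outside the block. Regularity does not depend on the potential in the core.

We first show that a fixed $E$ is regular with high probability. By (F1), with probability $1-O(1/L)$, $E$ is at distance at least $L^{-3}$ from the zeros of all $p_j$ with $j\le L$. Then $p_j(z)/p_j(E)=1+o(1)$ for $|z-E|\le L^{-5}$. Since $G_{[1,x_0]}(x,x_0;z)=\pm p_{x-1}(z)/p_{x_0}(z)$, fact (F3) gives (S2) with probability $1-o(1)$.

Next consider the left half-chain. Let $a$ be its site just outside the block and $b$ its site adjacent to the core. For $x<a$, the resolvent identity gives

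$$G(x,b)=G_{[1,a-1]}(x,a-1)\,G(a,a)\,G_{[a+1,b]}(a+1,b),$$

and for $x=a$ the first factor is absent, up to a sign. The last factor is $O(e^{-cP})$, since $E$ lies above the spectrum on $[a+1,b]$. The $\ell^2$ norm of the first factor and the size of the second are tight, by (F4) and (F1). The right half-chain is treated identically. So the second condition fails with probability tending to zero as $P\to\infty$, uniformly in $L$.

Now apply (F1) at each core site:

$$\mathbb E\operatorname{tr}\big[1_{\rm core}1_{\rm irregular}(\mathsf h)\big]\le\frac{\ell}{2\tau_0}\,\mathbb E\,|\{\text{irregular }E\}| .$$

By dominated convergence, the right side is arbitrarily small for large $P$ and $L$.

On the other hand, $\varphi^*_n$ truncated to the block is an approximate eigenvector of $\mathsf h$ with error $O(\tau_0)$. The eigenvalues within $g/3$ of $E_n^*$ therefore carry total core weight at least $1/2$. With conditional probability close to one, each of these three intervals thus contains a regular eigenvalue $E$.

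The corresponding eigenvector has norm $O(\tau_0)$ outside the block. Hence $\|(\mathsf h^*-E)\varphi\|=O(\tau_0)$, and up to sign $\varphi$ lies within $O(\tau_0/g)\le\rho$ of $\varphi_n^*$.

Blocks are wells independently, with positive probability. The law of large numbers, and Markov's inequality for the number of wells that are not good, complete the proof. ∎

## S4. Charges and a golden-rule bound

*Randomization.* Add $\sum_i\lambda_iv_i$ to the potential, where $v_i$ is the translate of $v$ to block $i$. The sum runs over all blocks, and the $\lambda_i$ are independent centered Gaussians of standard deviation $\tau=L^{-20}$. The law of the potential changes by $O(L^{-19})$ in total variation, so it suffices to study the shifted sample.

Fix an unshifted sample as in Lemma 2. Fix also the $\lambda_i$ of all blocks that are not good wells. Let $\mathbb E_\lambda$ average over the remaining $K$ variables. We discard the event that some $|\lambda_i|>L\tau$, whose probability is below $e^{-L}$, and work on the cube $|\lambda_i|\le2L\tau$.

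On this cube the gaps of $\mathsf h$ exceed $L^{-3}/2$. The $3K$ selected orbitals are therefore analytic in $\lambda$, and their derivatives of any fixed order are bounded by $L^C$. Let $P_{i,n}$ be their projectors, and define

$$Q_i=\Gamma\Big(\sum_{n=1}^3s_nP_{i,n}\Big).$$

These operators commute and have spectrum $\mathcal Q=\{0,\pm3,\pm5,\pm8\}$. We call a joint eigenvalue $q\in\mathcal Q^K$ a *class*. Let $\Pi_q$ be its projector in our magnetization sector, and $D_q$ its rank. Then

$$D_q\le C\sqrt L\,D\,\pi(q), \tag{S3}$$

where $\pi$ is the product measure giving weight $1/4$ to $0$ and $1/8$ to each other value. Put

$$H_0=\sum_q\Pi_qH\Pi_q,\qquad\mathcal B=H-H_0.$$

*Weak coupling.* Call a vector *remote* if its norm is at most $L^C$ and its entries at $x\le x_0$ are at most $L^Ce^{\delta L-\gamma_0(x_0-x)}$. For $x\le x_0$, a selected orbital satisfies

$$\varphi(x)=-G_{[1,x_0]}(x,x_0;E)\,\varphi(x_0+1).$$

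This Green function has no explicit dependence on $\lambda$. By (S2) and Cauchy's estimate, the selected orbitals and their first derivatives are remote.

If $X$ is a sum of at most $L^C$ dyads of remote vectors, then

$$\|[\Gamma(X),\mathcal V]\|\le L^C\varepsilon. \tag{S4}$$

Indeed, the part of $X$ supported on sites beyond $j$ gives a spin operator that commutes with $\mathcal V_j$. The remainder has trace norm at most $L^Ce^{\delta L-\gamma_0(x_0-j)_+}$. Multiplying by $\alpha^j$ and summing gives (S4).

*Moving frame.* Vary one parameter $t=\lambda_i$. Let $P_k$ run over the selected projectors and the projector onto their common complement. Write $\mathcal P(X)=\sum_kP_kXP_k$. Define an orthogonal matrix $O(t)$ by

$$O'=XO,\qquad X=\sum_kP_k'P_k-\mathcal P(A_i).$$

The first term is Kato's generator [13], and the second commutes with every $P_k$. Thus $O^TP_kO$ is constant. Moreover, by (S1),

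$$O\,(O^T\mathsf hO)'\,O^T=\mathcal P(v_i-[\mathsf h,A_i])=\sum_ns_nP_{i,n}+O(\rho)$$

in trace norm. The matrix $X$ is a sum of remote dyads, so (S4) applies to it. In the second-quantized moving frame, all $Q_j$ are constant and

$$H_0'=Q_i+O(\rho),\qquad\|H_0''\|\le L^C,\qquad\|\mathcal V'\|\le L^C\varepsilon. \tag{S5}$$

In particular, the ordered eigenvalues $E_{q,a}$ of $H_0$ in class $q$ are Lipschitz, with

$$\partial E_{q,a}/\partial\lambda_i=q_i+O(\rho). \tag{S6}$$

The next lemma is a version of the spectral averaging of Ref. [14], proved by the same method.

**Lemma 3.** *Let $M(t)$ be Hermitian matrices with $M'\ge1$ and $\|M''\|\le b$. Let $\psi(t)$ be $C^1$ with compact support. For all $\omega>0$,*

$$\int\langle\psi,1_{|M|\le\omega}\psi\rangle\,dt\le C\omega\int\big[(1+b)\|\psi\|^2+\|\psi'\|^2\big]dt.$$

*Proof.* Put $G=(M-iyM'-i\omega)^{-1}$ and $F(y)=\int\langle\psi,G\psi\rangle dt$. Taking imaginary parts shows that $\int\|G\psi\|^2$ and $\int\|G^*\psi\|^2$ are at most $|F|/y$. We also have $\partial_yG=-i\partial_tG-yGM''G$. Integration by parts gives

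$$|F'|\le2\|\psi'\|_{L^2}(|F|/y)^{1/2}+b|F|.$$

Integrate this inequality for $|F|^{1/2}$ from $y=1/(1+b)$, where $|F|\le(1+b)\|\psi\|^2_{L^2}$, down to $y=0$. Finally use $1_{|M|\le\omega}\le2\omega\operatorname{Im}G|_{y=0}$. ∎

Write $\mathcal B=\sum_{i}\sum_{d\ne0}\mathcal B_{i,d}$, where $\mathcal B_{i,d}$ is the part of $\mathcal V$ that conserves $Q_1,\dots,Q_{i-1}$ and changes $Q_i$ by $d$. Each part is a Fourier coefficient under rotations generated by the $Q_j$. By (S4) and (S5), it and its derivative in the moving frame have norm at most $L^C\varepsilon$.

Consider $M=[H_0,\,\cdot\,]$ on the Hilbert–Schmidt space of operators that change $Q_i$ by $d$. There $M'=d+O(\rho)$ with $|d|\ge2$. For small $\rho$, Lemma 3 applies to $M$ or $-M$. Take $\psi$ to be $\mathcal B_{i,d}$ times the square root of the Gaussian density and a smooth cutoff.

Let $(E_b^0,\psi_b^0)$ be eigenpairs of $H_0$ with definite class, and put $\omega_{bb'}=|E_b^0-E_{b'}^0|$. Summing over $i$ and $d$, we obtain for every $\omega>0$

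$$\mathbb E_\lambda\sum_{\omega_{bb'}\le\omega}|\mathcal B_{bb'}|^2\le L^CD\,\varepsilon^2\omega. \tag{S7}$$

## S5. Freezing of the charges

The following Birman–Schwinger-type bound is deterministic and allows arbitrary degeneracies. Let $(E_a,\psi_a)$ be the eigenpairs of $H=H_0+\mathcal B$.

**Lemma 4.** *For every $\eta>0$,*

$$\mathcal M:=\sum_{|E_a-E_b^0|>\eta}|\langle\psi_a,\psi_b^0\rangle|^2\le\frac C\eta\sum_{b,b'}|\mathcal B_{bb'}|^2\,\frac{\ln(2+\omega_{bb'}/\eta)}{\eta+\omega_{bb'}}.$$

*Proof.* Put $z=E+i\eta$, $\Omega=|H_0-z|$ and $Y=\Omega^{-1/2}\mathcal B\Omega^{-1/2}$. Split $Y=Y_1+Y_2$ spectrally, with $\|Y_1\|\le\frac12$ and $\operatorname{rank}Y_2\le4\|Y\|_2^2$.

Let $H_1=H_0+\Omega^{1/2}Y_1\Omega^{1/2}$. Then $H_1-z=\Omega^{1/2}(u+Y_1)\Omega^{1/2}$ with $u$ unitary. Hence the resolvents of $H_1$ and $H_0$ differ by at most $2\|Y\|_2/\eta$ in Hilbert–Schmidt norm.

The resolvents of $H$ and $H_1$ differ by an operator of rank at most $4\|Y\|_2^2$ and norm at most $2/\eta$. Therefore

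$$\|(H-z)^{-1}-(H_0-z)^{-1}\|_2^2\le36\|Y\|_2^2/\eta^2 .$$

Integrate over $E$. The left side becomes

$$\frac{2\pi}\eta\sum_{a,b}|\langle\psi_a,\psi_b^0\rangle|^2\frac{(E_a-E_b^0)^2}{(E_a-E_b^0)^2+4\eta^2}\ \ge\ \frac{2\pi}{5\eta}\mathcal M.$$

On the right use $\int dE\,|E+i\eta|^{-1}|E-\omega+i\eta|^{-1}\le C\ln(2+\omega/\eta)/(\eta+\omega)$. ∎

**Proposition 5.** *Let $\eta=\kappa/D$. With $\lambda$-probability at least $1-e^{-cL}$:*

*(i) The levels of $H$ and $H_0$ can be paired so that all but $e^{-cL}D$ pairs lie within $\eta$.*

*(ii) All but $e^{-cL}D$ eigenstates of $H$ have weight at least $1-e^{-cL}$ in a single class.*

*Proof.* Summing (S7) over dyadic frequencies in Lemma 4 gives

$$\mathbb E_\lambda\mathcal M\le L^CD\varepsilon^2/\eta=L^C\kappa D.$$

The matrix $|\langle\psi_a,\psi_b^0\rangle|^2$ is doubly stochastic, hence an average of permutations. One of these permutations has at most $\mathcal M$ pairs farther apart than $\eta$. Markov's inequality gives (i).

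Call a level of $H_0$ *colliding* if a level of another class lies within $2\eta$ of it. By (S6), the difference of two levels of different classes is monotone in some $\lambda_i$, with slope at least one in absolute value. The expected number of colliding levels is thus at most $CD^2\eta/\tau\le L^C\kappa D$.

The noncolliding levels within $\eta$ of a given $E_a$ all belong to one class. Hence $\sum_a(1-\max_q\|\Pi_q\psi_a\|^2)$ is at most $\mathcal M$ plus the number of colliding levels. Markov's inequality gives (ii). ∎

**Proof of Theorem 1.** Fix a small $\rho$, and apply Lemma 2 with $\beta/2$. Freezing is Proposition 5(ii).

By (S3) and Hoeffding's inequality, the classes with fewer than $K/2$ nonzero entries span an exponentially small fraction of the sector. Discard the eigenstates concentrated in them.

In any eigenstate $\langle[H,\Gamma(A_i)]\rangle=0$. For a remaining eigenstate of class $q$, (S1), (S4) and $\operatorname{tr}v=0$ then give

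$$\sum_xv_i(x)\langle S_x^z\rangle=\langle Q_i\rangle+O(\rho)=q_i+O(\rho).$$

This has modulus at least $2$ in at least $K/2$ cores. The Cauchy–Schwarz inequality gives the bound on $\sum_j\langle S_j^z\rangle^2$.

In each such core, the distribution of $S^z$ configurations is at a fixed positive distance from the uniform one. By Pinsker's inequality, its Shannon entropy is at most $(\ell-1)\ln2-c$. Subadditivity yields $P_1\le(L+N)\ln2-cK/2$.

All cores lie in the outer half of the system. The entropy $S$ is at most the Shannon entropy of the configurations of that half, so $S\le\lceil(L+N)/2\rceil\ln2-cK/2$. ∎

## S6. Level statistics

*Reduction to $H_0$.* Couple the shifted and original samples so that they differ with probability $O(L^{-19})$. Since $n_I\ge D/L^2$, this event is also negligible for mean level counts.

Remove length $L^{-10}$ from each end of $I$, and take $E$ uniform in what remains. Use the window $\mathcal W=(E+\lambda_0-s\Delta,\,E+\lambda_0]$, where $\lambda_0$ is another Gaussian of standard deviation $\tau$. The law of the window changes by $o(1)$ in total variation.

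By Proposition 5(i), on the event of Lemma 2 the counts of $H$ and $H_0$ in the window, or in fixed subintervals, differ by $o(1)$ in mean. Extend $E_{q,a}-q\cdot\lambda$ beyond the cube by composing with the projection onto the cube. Then (S6) holds for all $\lambda$.

*Removing clusters.* We know nothing about spacings within a class, so we compare with hard rods. Keep each label $(q,a)$ independently with probability $p\in(0,1]$, and renumber the kept levels. Following Lindley's recursion [15], set

$$y_{q,a}=\max_{b\le a}\,[E_{q,b}+(a-b)s\Delta].$$

These functions have four properties:

1. They satisfy (S6), being maxima of functions that do.
2. Within a class they are at least $s\Delta$ apart.
3. They exceed $E_{q,a}$ by at most $s\Delta D_q\le e^{-cL}$.
4. If $b$ attains the maximum, the rods $[y_{q,b'},y_{q,b'}+s\Delta)$ with $b\le b'\le a$ tile $[E_{q,b},y_{q,a}+s\Delta)$.

By property 4, a window containing a kept level also contains some $y_{q,a}$.

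Let $\mathcal J\subset(-s,0]$ be a finite union of intervals, and let $Z_{\mathcal J}$ count the $y$'s in $E+\lambda_0+\Delta\mathcal J$. Put $\sigma^2=\frac{49}2K\tau^2$, where $\frac{49}2$ is the variance of $q_i$ under $\pi$. With $m_{q,a}=\mathbb E_\lambda y_{q,a}$, define

$$\nu=\frac{\Delta}{\sqrt{2\pi}\,\sigma}\sum_{q,a}e^{-(E-m_{q,a})^2/2\sigma^2},\qquad\tilde\nu=\frac\Delta\sigma\sum_{q,a}e^{-(E-m_{q,a})^2/4\sigma^2}.$$

Set both to zero outside the event of Lemma 2.

Only levels with $m_{q,a}$ within $L^{-15}$ of the range of $E$ contribute appreciably. By Gaussian concentration, property 3 and Proposition 5(i), all but a negligible number of them are paired with levels of $H$ in $I$. Hence

$$\mathbb E\nu\le p+o(1),\qquad\mathbb E\tilde\nu\le C_0, \tag{S8}$$

with $C_0$ an absolute constant.

The next proof adapts the counting used for the local random energy model [16] to levels that depend nonlinearly on the disorder.

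**Lemma 6.** *Fix $k$ and take $\rho$ small depending on $k$. Averaging over $\lambda_0,\dots,\lambda_K$,*

$$\mathbb E_\lambda\big[Z_{\mathcal J}(Z_{\mathcal J}-1)\cdots(Z_{\mathcal J}-k+1)\big]=(|\mathcal J|\nu)^k+O_k(\rho)(s\tilde\nu)^k+o(1).$$

*Proof.* By property 2, only tuples of distinct classes $q^1,\dots,q^k$ contribute. Call a tuple *typical* if its Gram matrix, divided by $\frac{49}2K$, is entrywise within $\rho$ of the identity. Atypical tuples have $\pi^{\otimes k}$-measure at most $e^{-cK}$.

*Step 1: affinely independent tuples.* Take $m\le k$ affinely independent classes and one level from each. The vectors $(-1,q^i)$ have an invertible $m\times m$ minor with bounded integer entries. Condition on all $\lambda$'s except those of this minor.

By (S6), the map from the remaining $\lambda$'s to the positions $y-\lambda_0$ is injective, with Jacobian at least $1/2$ in modulus. All $m$ levels therefore lie in the window with probability at most $(Cs\Delta/\tau)^m$. By (S3), the sum over levels is at most $L^C\prod_i\pi(q^i)$. So atypical independent $k$-tuples contribute $o(1)$.

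*Step 2: dependent tuples.* Choose a maximal affinely independent subtuple, of size $m<k$. Its affine hull contains at most $7^m$ classes. Each additional class contributes at most one level, by property 2. By Step 1, it suffices to show that the hull contains an additional class with $\pi^{\otimes m}$-probability at most $e^{-cK}$.

Such a class has the form $\sum_ic_iq^i$, where $\sum_i c_i=1$ and $c$ is not a coordinate vector. By Cramer's rule, $c$ ranges over a finite set independent of $K$. For each $c$ there are $x_i\in\mathcal Q$ with $\sum_i c_ix_i\notin\mathcal Q$:

- If some $c_i<0$, take $x_i=8\operatorname{sgn}c_i$. The sum exceeds $8$.
- Otherwise, take $x_i=5$ for one index with $0<c_i<1$, and $x_i=8$ for the others. The sum lies in $(5,8)$.

Each of the $K$ coordinates thus excludes $c$ with probability at least $8^{-m}$, as required.

*Step 3: typical tuples.* Regard $f_i=(y_i-\lambda_0)/\sigma$ as functions of the standard Gaussian vector $g=\lambda/\tau$. Their gradients lie within $O_k(\rho)$ of $k$ fixed orthonormal vectors. Write $g=(g',g'')$, with $g'$ the components along these vectors.

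Then $f=g'+\vartheta(g)$, where $\vartheta$ is $O_k(\rho)$-Lipschitz with mean $\bar f=\mathbb Ef$. For fixed $g''$, the map $g'\mapsto f$ is a bijection with Jacobian $1+O_k(\rho)$.

Gaussian concentration gives $|\vartheta(0,g'')-\bar f|\le\rho\,\xi$, with $\xi$ sub-Gaussian uniformly in $K$. The preimage of a point $x$ is therefore

$$x-\bar f+O_k(\rho)(\xi+|x-\bar f|).$$

Insert this into the Gaussian density and average over $g''$. The density of $f$ is

$$(2\pi)^{-k/2}e^{-|x-\bar f|^2/2}+O_k(\rho)\,e^{-|x-\bar f|^2/4}.$$

Integrate over the exponentially short windows and sum over levels. Restoring the atypical tuples in the Gaussian products costs $L^Ce^{-cK}$ by (S3). The sums then factorize as claimed. ∎

By (S8), $\tilde\nu\le B$ except with probability $C_0/B$. On that event, the Bonferroni inequalities and Lemma 6 show that $Z_{\mathcal J}$ is close in law to a Poisson variable of mean $|\mathcal J|\nu$. The error becomes arbitrarily small if we choose, in order, $B$ large, the truncation order large, $\rho$ and $\beta$ small, and $L$ large.

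From now on let $\rho,\beta\to0$ sufficiently slowly with $L$, so that all these errors are $o(1)$. Write $Z=Z_{(-s,0]}$. Jensen's inequality and (S8) give

$$\mathbb P(Z=0)=\mathbb Ee^{-s\nu}+o(1)\ge e^{-ps}-o(1). \tag{S9}$$

**Proof of Theorem 2(a).** Let $\mathcal E_s$ be the event that the adjacent window $\mathcal W-s\Delta$ contains two levels of $H_0$ from the same class. If both are kept, property 4 shows that a rod covers the right endpoint of $\mathcal W$, so $Z\ge1$.

Keeping these two levels is independent of discarding all levels in $\mathcal W$. Also, $Z=0$ implies that all levels in $\mathcal W$ were discarded. Hence (S9) gives

$$\mathbb E(1-p)^{N_s}\ge e^{-ps}+p^2\,\mathbb E\big[1_{\mathcal E_s}(1-p)^{N_s}\big]-o(1).$$

Taking $p=1$ proves the bound on the hole probability.

For the variance, use $\mathbb EN_s=s$ and

$$1-pn\le(1-p)^n\le1-pn+\tfrac12p^2n(n-1).$$

Divide by $p^2$, and let $L\to\infty$ and then $p\to0$. The result is

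$$\liminf_{L\to\infty}\big[\operatorname{Var}N_s-2\,\mathbb P(\mathcal E_s)\big]\ge s, \tag{S10}$$

which proves (a). ∎

**Proof of Theorem 2(b).** The hypothesis and (S10) give $\mathbb P(\mathcal E_s)\to0$ for every $s$. The counts $N_s$ are bounded in $L^2$, so levels in windows where $\mathcal E_s$ occurs contribute $o(1)$ to the mean count. Applying this at length $4s$ shows that only $o(n_I)$ same-class gaps in the range of $E$ are shorter than $2s\Delta$, on average.

Take $p=1$. The displacements $d_a=y_{q,a}-E_{q,a}$ obey

$$d_{a+1}=\big(d_a+s\Delta-(E_{q,a+1}-E_{q,a})\big)_+ .$$

A short gap raises $d$ by at most $s\Delta$. Any other gap lowers it by at least $s\Delta$ or resets it to zero. A run of displaced levels thus contains at most twice as many levels as short gaps. Runs have exponentially small length by (S3), so the ends of the range are negligible.

Only $o(n_I)$ levels are therefore displaced, and $Z_{\mathcal J}$ equals the true count with probability $1-o(1)$.

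Along subsequences, $N_s$ then converges to a mixed Poisson variable of mean $s\nu_\infty$. Uniform integrability gives $\mathbb E\nu_\infty=1$. Fatou's lemma and the variance hypothesis give $\mathbb E\nu_\infty^2\le1$. Hence $\nu_\infty=1$ almost surely.

Every finite union of intervals $\mathcal J$ now has limiting hole probability $e^{-|\mathcal J|}$ and mean count $|\mathcal J|$. By Kallenberg's criterion [17], these two properties imply convergence to the unit Poisson process.

Uniform integrability of the counts transfers this convergence to averages over levels. The gap ratio therefore has limiting density $2/(1+r)^2$ on $[0,1]$, with mean $2\ln2-1$. ∎
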